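\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\di}{\partial}
\newcommand{\dibar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Pseudoconvex manifolds with prescribed holomorphic functions]{Pseudoconvex manifolds with a bounded strongly plurisubharmonic function and prescribed holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected complex manifold $M$ of dimension $n\ge2$ we construct an $n$-dimensional manifold which has the same holomorphic functions as $M$, is an increasing union of Stein domains, and carries a complete K\"ahler metric with a bounded global potential. In particular, there is a complex surface with the last two properties on which all holomorphic functions are constant.
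\end{abstract}

\maketitle

\section{The main result}
\label{sec:intro}

Grauert's solution of the Levi problem \cite{Grauert58} turns a strongly plurisubharmonic exhaustion function into an abundance of holomorphic functions. How much of this survives if the function is not an exhaustion? This question, known to Narasimhan and raised again by Oeljeklaus, was taken up by Forstneri\v c \cite{F}. He found a domain in $\C\P^2$ which has a strongly plurisubharmonic function and only constant holomorphic functions. His proof rests on a theorem of Nemirovski \cite{Nem}, and through it on Seiberg--Witten theory.

That domain is very far from being pseudoconvex: its functions are destroyed by analytic continuation to all of $\C\P^2$. So the example says nothing about the case closest to Grauert's theorem, that of a pseudoconvex manifold $X$. If pseudoconvexity is taken to mean that $X$ has a plurisubharmonic exhaustion, then adding the two functions shows that $X$ is Stein (replace the strongly plurisubharmonic one by its exponential first). There are two standard weaker notions, each of which suffices for the $L^2$ theory of the $\dibar$-equation. One asks that $X$ be an increasing union of Stein domains, the other that $X$ carry a complete K\"ahler metric. We show that both of them together, even with a \emph{bounded} strongly plurisubharmonic function, place no restriction on the algebra $\cO(X)$ of holomorphic functions.

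\begin{theorem}
\label{th:main}
Let $M$ be a connected complex manifold of dimension $n\ge2$. There are a connected complex manifold $X$ of dimension $n$ and a holomorphic map $\pi\colon X\to M$ with the following properties.
\begin{itemize}
\item[(a)] $X$ is the union of an increasing sequence of Stein domains.
\item[(b)] $X$ has a bounded smooth strongly plurisubharmonic function $\rho$ such that the K\"ahler metric $i\di\dibar\rho$ is complete.
\item[(c)] The map $\pi^*\colon\cO(M)\to\cO(X)$ is an isomorphism. More generally, so is $\pi^*\colon H^0(M,V)\to H^0(X,\pi^*V)$ for every holomorphic vector bundle $V$ on $M$.
\end{itemize}
\end{theorem}

The theorem is false for $n=1$ and $M$ compact, since open Riemann surfaces are Stein. For surfaces it gives the following.

\begin{corollary}
\label{cor:surface}
There is a connected complex surface $X$ satisfying {\rm(a)} and {\rm(b)} on which every holomorphic function is constant. It can be chosen to carry a Hermitian holomorphic line bundle $L$, with curvature form the complete K\"ahler form $i\di\dibar\rho$, such that $H^0(X,L^k)=0$ for all $k\neq0$.
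\end{corollary}

\begin{proof}
Let $M$ be a two-dimensional complex torus and $V$ a unitary flat line bundle of infinite order on it. By the maximum principle, $V^k$ has no nonzero sections for $k\ne0$. Apply Theorem \ref{th:main}, put $L=\pi^*V$, and multiply the flat metric by $e^{-\rho}$.
\end{proof}

Increasing unions of Stein manifolds that are not Stein were discovered by Forn\ae ss \cite{Fo76,Fo77}; his examples have nonconstant holomorphic functions. Building on work of Wold \cite{Wold}, Boc Thaler and Forstneri\v c \cite{BTF} constructed an increasing union of copies of $\C^2$ without nonconstant holomorphic functions, but it has no nonconstant plurisubharmonic functions either. The recent counterexample to the Levi problem on singular spaces in \cite{KO} lies in a Stein space, so its functions separate points. The difficulty in Theorem \ref{th:main} is to remove holomorphic functions while keeping both pseudoconvexity and the function $\rho$.

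The proof has two ingredients, neither of which involves gauge theory. The first is a way of joining coordinate charts of $M$ along pairs of crossing holomorphic discs. It already shows that, without pseudoconvexity, a strongly plurisubharmonic function does not even force the existence of meromorphic functions.

\begin{theorem}
\label{th:mero}
Let $M$ be a connected complex manifold of dimension $n\ge2$. There are a connected complex manifold $Z$ with a bounded smooth strongly plurisubharmonic function and a local biholomorphism $\pi_0\colon Z\to M$ such that every meromorphic function on $Z$ is the pullback of a meromorphic function on $M$.
\end{theorem}

For instance, if $M$ is a torus of algebraic dimension zero, then all meromorphic functions on $Z$ are constant. Theorem \ref{th:mero} is proved in Sect.\ \ref{sec:cross}.

The second ingredient develops the idea of Forn\ae ss \cite{Fo76,Fo77} of using a sequence of discs that converges to a punctured disc. In each chart we replace a Hartogs figure by a shell with infinitely many thin discs attached, and we twist the normal bundles of these discs more and more negatively. The twisting makes the figure pseudoconvex. Holomorphic functions do not notice it, and they still extend to the whole chart. This is carried out in Sect.\ \ref{sec:twist}.

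\begin{remark}
\label{rem:sharp}
Theorem \ref{th:main} cannot be extended to meromorphic functions. Suppose that $X$ has a complete K\"ahler metric and a smooth strongly plurisubharmonic function $\rho$. Apply the $L^2$ estimates of \cite[Chap.\ VIII]{Dem} with the weight $k\rho+\chi$, where $\chi$ has compact support and logarithmic poles at finitely many points, and $k$ is large. One obtains holomorphic $n$-forms with prescribed finite jets at these points, so meromorphic functions separate the points of $X$. If $K_X^{-1}$ has a smooth metric of semipositive curvature, the same argument produces holomorphic functions that separate points. Thus on such a manifold $\rho$ always yields meromorphic functions and canonical forms, while by Theorem \ref{th:main} it says nothing about $\cO(X)$.
\end{remark}

\begin{remark}
\label{rem:domain}
For compact $M$ there is another route to Theorem \ref{th:mero}, which gives a domain in $M$ as in \cite{F}. Let $A$ be the $(2n-1)$-skeleton of a fine triangulation. Assign to each point of $M$ the $2$-jet of the squared distance from that point. The holonomic approximation theorem \cite[Theorem 3.1.1]{EM} provides a $\cC^0$-small diffeomorphism $g$ of $M$ and a function near $g(A)$ whose $2$-jet is uniformly close to the assigned one. This function is strongly plurisubharmonic. The complement of a thin regular neighborhood of $g(A)$ consists of disjoint closed cells, each lying in a chart. Holomorphic and meromorphic functions extend across these cells by the theorem of Hartogs and Levi (see \cite{MP}).
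\end{remark}

\section{Strongly plurisubharmonic functions near crossing discs}
\label{sec:cross}

In this section we prove a gluing lemma, construct $Z$, and prove Theorem \ref{th:mero}. Manifolds are second countable, and $\cL_g$ denotes the Levi form of $g$.

We use the regularized maximum $\mathsf M_c$, $c>0$, of \cite[Lemma I.5.18]{Dem}. It satisfies $\max\le\mathsf M_c\le\max+c$ and preserves smoothness and strong plurisubharmonicity. An argument may be omitted if it is smaller than some other argument by at least $2c$, and $\mathsf M_c$ of a single argument is that argument. The following lemma is in the spirit of the proofs by Demailly and Col\c toiu of Siu's theorem on Stein neighborhoods (see \cite[Chap.\ 3]{Fbook}).

\begin{lemma}
\label{lem:glue}
Let $B'\Subset B$ be relatively compact open neighborhoods of a point $q$ in a complex manifold. Let $d_1,d_2<1$ be the norms of two holomorphic maps defined near $\ol B$ whose only common zero in $\ol B$ is $q$. Let $g_1,g_2$ be smooth strongly plurisubharmonic functions near $\ol B$ with values in an open interval $I$. Put $T_i=\{x\in B: d_i(x)<\delta\}$. For every sufficiently small $\delta>0$ there is a smooth strongly plurisubharmonic function $g\colon T_1\cup T_2\to I$ with $g=g_i$ on $T_i\setminus B'$ for $i=1,2$.
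\end{lemma}

\begin{proof}
Choose $[m,m']\subset I$ and $c>0$ with $m+5c<g_i<m'-c$ on $\ol B$. Choose a smooth strongly plurisubharmonic $g_0$ with $m<g_0<m+c$ on $\ol B$; an affine function of $g_1$ will do. Take open neighborhoods $B_1\Subset B_2\Subset B'$ of $q$ and a smooth function $0\le\chi\le1$ with compact support in $B'$ and equal to $1$ on $B_2$. For $\eta>0$ set
\[
 h_1=g_1+\eta\chi\log d_2,\qquad h_2=g_2+\eta\chi\log d_1 .
\]
On $B_2$ these functions are smooth and strongly plurisubharmonic off their poles.

There is $\delta_0>0$ with $d_1+d_2>2\delta_0$ on $\ol B\setminus B_1$. So $h_i$ is smooth near the compact set $\{x\in\ol B\setminus B_1:d_i\le\delta_0\}$, and it tends to $g_i$ there in the $\cC^2$ norm as $\eta\to0$. Fix $\eta$ so small that, for $i=1,2$, the function $h_i$ is strongly plurisubharmonic and larger than $m+4c$ on this set.

Now let $\delta<\delta_0$ satisfy $m'+\eta\log\delta<m$. Then $T_1\cap T_2\subset B_1$. Moreover $h_2<m$ on $T_1\cap B_2$ and $h_1<m$ on $T_2\cap B_2$. Define
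\[
 g=\mathsf M_c(g_0,h_1,h_2)\ \text{ on } (T_1\cup T_2)\cap B_2,\qquad
 g=h_i\ \text{ on } T_i\setminus\ol B_1 .
\]
On $(T_i\cap B_2)\setminus\ol B_1$ the argument $h_i$ exceeds the other two by more than $2c$, so the definitions agree. Near a pole of $h_i$ that argument may be omitted, so $g$ is smooth. It is strongly plurisubharmonic, takes values in $(m,m')$, and equals $g_i$ on $T_i\setminus B'$.
\end{proof}

\noindent{\bf Two model functions.}
Write the points of $\C^n$ as $(z,w)\in\C\times\C^{n-1}$, and put $\sigma=|z|^2+|w|^2$ and $r=e^{-5}$. Let
\[
 D=\{|z|<1,\ |w|<1\},\quad S=\{1/2<|z|<1,\ |w|<1\},\quad P=\{\sigma<r^2\}.
\]
We call $S$ the \emph{shell}. The function $\varphi=\sigma-\log|z|-3$ is strongly plurisubharmonic on $\{z\ne0\}$, and
\begin{equation}
\label{eq:phi}
 \varphi<0\ \text{ on } S,\qquad \varphi>1\ \text{ on }\{0<|z|\le2r\}.
\end{equation}
On $D\setminus\{0\}$ put $s=3-\log\sigma>2$ and $\psi=\sigma+1/\log s$. Then $0<\psi<4$. As a function of $t=\log\sigma$, the term $1/\log s$ is increasing, and its second derivative is $(2+\log s)/(s^2\log^3s)\ge(s\log s)^{-2}$. Hence
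\begin{equation}
\label{eq:psi}
 \cL_\psi\ge|dz|^2+|dw|^2+|\di\log\log s|^2 .
\end{equation}
The second term of $\psi$ puts the origin at infinite distance, a device going back to Grauert \cite{Grauert56}.

\smallskip
\noindent{\bf The graph.}
Choose charts $(z_\alpha,w_\alpha)$, $\alpha=1,2,\dots$, which map the members of a locally finite family of relatively compact open sets in $M$ onto $\{\sigma<4\}$, in such a way that the sets $O_\alpha=\{\sigma<r^2/4\}$ cover $M$. A subscript $\alpha$ indicates that an object is taken in the chart $\alpha$; thus $O_\alpha\Subset P_\alpha\Subset D_\alpha\subset M$.

For $\alpha\ne\beta$, only finitely many components of $P_\alpha\cap P_\beta$ meet the compact set $\ol O_\alpha\cap\ol O_\beta$. For each such component we introduce an \emph{edge} $e$ joining $\alpha$ and $\beta$, and we pick a point $q_e$ in the component. The resulting graph is connected and locally finite. We choose the points $q_e$ distinct from each other and from the centers of the charts.

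\begin{lemma}
\label{lem:patch}
For each $\alpha$ let $f_\alpha$ be a meromorphic function on $D_\alpha$, or a holomorphic section of $V$ over $D_\alpha$. If $f_\alpha=f_\beta$ near $q_e$ whenever $e$ joins $\alpha$ and $\beta$, then the $f_\alpha$ are the restrictions of a single meromorphic function, respectively section, on $M$.
\end{lemma}

\begin{proof}
By the identity theorem, $f_\alpha=f_\beta$ on $O_\alpha\cap O_\beta$. So the restrictions $f_\alpha|_{O_\alpha}$ define an object on $M$. It equals $f_\alpha$ on $D_\alpha$, again by the identity theorem.
\end{proof}

A unitary change of the coordinates $(z_\alpha,w_\alpha)$ preserves $O_\alpha$ and $P_\alpha$. Making generic such changes for $\alpha=1,2,\dots$ in turn, we arrange the following. For the edges $e$ at $\alpha$ we have $z_\alpha(q_e)\ne0$, and the points $b_{\alpha,e}=w_\alpha(q_e)$ are nonzero and pairwise distinct. If $e$ joins $\alpha$ and $\beta$, then the discs $\{w_\alpha=b_{\alpha,e}\}$ and $\{w_\beta=b_{\beta,e}\}$ have different tangent lines at $q_e$. At each step only finitely many proper real analytic subsets of $U(n)$ have to be avoided.

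Put $d_{\alpha,e}=|w_\alpha-b_{\alpha,e}|$. Choose coordinate balls $B'_e\Subset B_e$ centered at $q_e$, so small that the following hold whenever $e$ joins $\alpha$ and $\beta$.
\begin{itemize}
\item The sets $\ol B_e$ are pairwise disjoint, $\ol B_e\subset P_\alpha\cap P_\beta$, and $\ol B_e$ is convex in both charts.
\item We have $z_\alpha\ne0$ on $\ol B_e$. For fixed $\alpha$, the compact sets $W_{\alpha,e}=w_\alpha(\ol B_e)$ are pairwise disjoint and do not contain $0$.
\item The point $q_e$ is the only common zero of $d_{\alpha,e}$ and $d_{\beta,e}$ in $\ol B_e$.
\end{itemize}
Next choose $\delta_e>0$ so small that
\begin{gather}
\label{eq:overlap}
 \{x\in\ol B_e: d_{\alpha,e}\le\delta_e,\ d_{\beta,e}\le\delta_e\}\subset B_e',\\
\label{eq:ball}
 \{|w-b_{\alpha,e}|\le\delta_e\}\subset W_{\alpha,e}\quad\text{at both ends $\alpha$ of $e$},
\end{gather}
and that Lemma \ref{lem:glue} applies with $\delta=\delta_e$ to two pairs of functions: to $\psi_\alpha,\psi_\beta$ with $I=(0,4)$, and to $\varphi_\alpha,\varphi_\beta$ with $I=(1,\infty)$. Set
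\[
 T_{\alpha,e}=\{x\in B_e:d_{\alpha,e}<\delta_e\},\qquad
 K_{\alpha,e}=\{x\in\ol B_e:d_{\alpha,e}\ge\delta_e\}.
\]
We call $C_e=T_{\alpha,e}\cup T_{\beta,e}$ the \emph{cross} of $e$. Denote by $\psi_e$ and $\varphi_e$ the two functions on $C_e$ furnished by the lemma.

\smallskip
\noindent{\em Proof of Theorem \ref{th:mero}.}
Let $Z_\alpha$ be $D_\alpha$ with its center and the compact sets $K_{\alpha,e}$ removed. Every slice $\{w_\alpha=\mathrm{const}\}$ of $Z_\alpha$ is the unit disc with at most one compact convex subset of $\{|z|<r\}$ removed. Hence $Z_\alpha$ is connected.

Form the disjoint union of the $Z_\alpha$. For every edge $e$ joining $\alpha$ and $\beta$, identify the copies of $T_{\alpha,e}\cap T_{\beta,e}$ in $Z_\alpha$ and $Z_\beta$. Call the result $Z$, and let $\pi_0\colon Z\to M$ be the natural map. By \eqref{eq:overlap}, a point in the closure of $T_{\alpha,e}\cap T_{\beta,e}$ lies in $B'_e$. If it belongs to both $Z_\alpha$ and $Z_\beta$, then it lies in $T_{\alpha,e}\cap T_{\beta,e}$. So $Z$ is Hausdorff. It is a connected complex manifold containing the crosses $C_e$ as open sets, and $\pi_0$ is a local biholomorphism. The formulas
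\begin{equation}
\label{eq:rho0}
 \rho_0=\psi_\alpha\ \text{ on } Z_\alpha\setminus\textstyle\bigcup_e \ol{B'_e},\qquad \rho_0=\psi_e\ \text{ on } C_e,
\end{equation}
with the union taken over the edges at $\alpha$, define a smooth strongly plurisubharmonic function $\rho_0\colon Z\to(0,4)$.

Let $f$ be meromorphic on $Z$. The domain $Z_\alpha$ contains the Hartogs figure $S\cup\{|z|<1,\ r<|w|<1\}$. By Levi's extension theorem \cite{Siu}, $f|_{Z_\alpha}$ extends to a meromorphic function $f_\alpha$ on $D_\alpha$. If $e$ joins $\alpha$ and $\beta$, then $f_\alpha=f=f_\beta$ near $q_e$. Lemma \ref{lem:patch} completes the proof.
\qed

\section{Twisted discs and pseudoconvexity}
\label{sec:twist}

In this section we prove Theorem \ref{th:main}, keeping the notation of Sect.\ \ref{sec:cross}. We modify $Z$ along the hyperplanes $\{z_\alpha=0\}$ and obtain $X$ as a component of the negative set of a plurisubharmonic function.

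\smallskip
\noindent{\bf The modification.}
Fix $\alpha$, and omit it from the notation where possible. Put $a_0=0$. Choose distinct points $a_l\in\C^{n-1}$, $l\ge1$, with $0<|a_l|<r$ and $a_l\to0$, subject to two conditions.
\begin{itemize}
\item The sequence contains every $b_{\alpha,e}$, and no other point of any $W_{\alpha,e}$.
\item For a dense set of unit vectors $\xi\in\C^{n-1}$, infinitely many $a_l$ lie on $\C\xi$.
\end{itemize}
By the second condition, a holomorphic function on $\{|w|<1\}$ that vanishes at all $a_l$ is identically zero. The set $A=\{a_l:l\ge0\}$ is compact.

Let $N_l$, $l\ge0$, be positive integers with $\varepsilon_\alpha=\sum_{l\ge0}1/N_l<\infty$. They will be fixed below. For $l\ge1$ let $U_l$ be a copy of $\C\times\C^{n-1}$ with coordinates $(z,v_l)$. Glue each $U_l$ to $\C^*\times\C^{n-1}$ over $\{z\neq0\}$ by
\[
 w=a_l+z^{N_l}v_l .
\]
The functions $(z,w)$ define a holomorphic map $p$ from the resulting space to $\C^n$. It is biholomorphic over $\{z\ne0\}$, and it sends $E_l=\{z=0\}\subset U_l$ to the point $(0,a_l)$. These points are distinct, so the space is Hausdorff. The hypersurfaces $E_l$ form a locally finite family, because the origin is not in the image of $p$.

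Put $Y_\alpha=p^{-1}(Z_\alpha)$. The crosses do not meet $\{z=0\}$, so we may glue the $Y_\alpha$ exactly as we glued the $Z_\alpha$. This gives a complex manifold $Y$ and a holomorphic map $p\colon Y\to Z$. Let $\pi=\pi_0\circ p$. For every $l\ge1$ the piece $Y_\alpha$ contains the holomorphic disc
\[
 \Delta_l=\{|z|<1,\ v_l=0\}\subset U_l,
\]
which lies over $\{w=a_l\}$. If $a_l=b_{\alpha,e}$, this disc passes through $q_e$.

\smallskip
\noindent{\bf The defining function.}
On a neighborhood of $\{|w|\le1\}$ consider
\[
 u_\alpha(w)=\sum_{l\ge0}\frac1{N_l}\log\frac{|w-a_l|}{2}.
\]
This function is negative and plurisubharmonic, smooth off $A$, and equal to $-\infty$ on $A$. Being upper semicontinuous, it is therefore continuous with values in $[-\infty,0)$. On any compact set disjoint from $A$, its $\cC^2$ norm is at most $\varepsilon_\alpha$ times a constant that does not depend on the $N_l$.

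Put $\theta_\alpha=\varphi_\alpha+u_\alpha$. In the chart $U_l$ we have
\begin{equation}
\label{eq:theta}
 \theta_\alpha=\sigma-3+\frac1{N_l}\log\frac{|v_l|}2+\sum_{m\ne l}\frac1{N_m}\log\frac{|w-a_m|}2 .
\end{equation}
The pole of $-\log|z|$ has cancelled; this is the purpose of the twisting. Thus $\theta_\alpha$ extends to a continuous plurisubharmonic function $p^{-1}(D)\to[-\infty,\infty)$ which is smooth where it is finite.

For each edge $e$ choose a smooth function $0\le\chi_e\le1$ with compact support in $B_e$ and equal to $1$ near $\ol{B'_e}$. The compact set
\[
 F_{\alpha,e}=\{w\in W_{\alpha,e}:|w-b_{\alpha,e}|\ge\delta_e/2\}
\]
is disjoint from $A$. We now fix the $N_l$, taking $\varepsilon_\alpha$ so small that for each of the finitely many edges $e$ joining $\alpha$ to some $\beta$:
\begin{gather}
\label{eq:small1}
 u_\alpha>-1/4\ \text{ on } F_{\alpha,e},\\
\label{eq:small2}
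 \cL_{\varphi_\beta+\chi_eu_\alpha}>0\ \text{ on }\{x\in\ol B_e\setminus B_e':d_{\beta,e}\le\delta_e\}.
\end{gather}
The second condition can be met because, by \eqref{eq:overlap}, $w_\alpha$ maps the set in question into $F_{\alpha,e}$. We do this for every $\alpha$.

Define $\Theta\colon Y\to[-\infty,\infty)$ by
\[
 \Theta=\theta_\alpha\ \text{ on } Y_\alpha\setminus\textstyle\bigcup_e\supp\chi_e,\qquad
 \Theta=\varphi_e+u_\alpha+\chi_eu_\beta\ \text{ on } T_{\alpha,e},
\]
where $e$ runs over the edges at $\alpha$, and $\beta$ is the other end of $e$. These formulas are consistent, since $\varphi_e=\varphi_\alpha$ on $T_{\alpha,e}\setminus B_e'$ and $\chi_e=1$ on $T_{\alpha,e}\cap T_{\beta,e}$. Near $C_e\cap\ol{B_e'}$ the function $\Theta$ is a sum of three plurisubharmonic functions. On $T_{\alpha,e}\setminus\ol{B_e'}$ it equals $(\varphi_\alpha+\chi_eu_\beta)+u_\alpha$, which is plurisubharmonic by \eqref{eq:small2} with $\alpha$ and $\beta$ exchanged. So $\Theta$ is continuous, plurisubharmonic, and smooth where it is finite. From \eqref{eq:phi}, \eqref{eq:small1} and $\varphi_e>1$ we obtain
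\begin{gather}
\label{eq:wall}
 \theta_\alpha>3/4\ \text{ on }\{0<|z|\le2r,\ w\in F_{\alpha,e}\}\supset K_{\alpha,e},\\
\label{eq:thin}
 \min\{d_{\alpha,e},d_{\beta,e}\}<\delta_e/2\ \text{ on } C_e\cap\{\Theta<0\}.
\end{gather}

We have $\Theta<0$ on all shells $S_\alpha$, and $\Theta=-\infty$ on all discs $\Delta_l$ of all pieces. The union of these shells and discs is connected, because the graph is connected. We let $X$ be the component of $\{\Theta<0\}$ that contains this union, and we restrict $\pi$ to $X$.

\smallskip
\noindent{\em Proof of Theorem \ref{th:main}\,{\rm(c)}.}
The map $\pi^*$ is injective since $\pi(X)$ has interior points. Let $f\in H^0(X,\pi^*V)$. Fix $\alpha$, and trivialize $V$ over the convex domain $D_\alpha$ by the Oka--Grauert principle. On the shell $S_\alpha$ expand
\[
 f=\sum_{k\in\mathbb Z}c_k(w)z^k,
\]
with coefficients holomorphic on $\{|w|<1\}$. Since $f$ is holomorphic on $\Delta_l$, we have $c_k(a_l)=0$ for all $k<0$ and $l\ge1$. Hence $c_k\equiv0$ for $k<0$, and the series defines a section $f_\alpha$ of $V$ over $D_\alpha$. (This is the classical argument of Hartogs and Levi.)

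We have $f=\pi^*f_\alpha$ on the component of $X\cap Y_\alpha$ containing $S_\alpha$. This component contains the discs $\Delta_l$, hence a neighborhood of $q_e$ for every edge $e$ at $\alpha$. So $f_\alpha=f_\beta$ near $q_e$ whenever $e$ joins $\alpha$ and $\beta$. By Lemma \ref{lem:patch} the $f_\alpha$ define a section $F$ of $V$ over $M$. As $X$ is connected, $f=\pi^*F$.
\qed
\smallskip

For the other two statements we must know how a sequence can leave $X$. Fix a smooth convex nondecreasing function $\mu$ with $\mu(t)=t$ for $t\ge-1/4$, and constant on $[-\infty,-1/2]$. Then $\mu(t)\ge t$. Put $\Psi_1=\mu(\Theta)$, and on each $Y_\alpha$ put
\[
 \Psi_2=\mu(|z_\alpha|^2-1),\qquad\Psi_3=\mu(|w_\alpha|^2-1).
\]
The last two functions have the same constant value on all crosses, so they are defined on $Y$. All three are smooth plurisubharmonic functions $X\to[-1/2,0)$.

\begin{lemma}
\label{lem:ends}
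Let $x_j$ be a sequence in $X\cap Y_\alpha$. Assume that for some $c>0$ we have $\Psi_i(x_j)\le-c$ for $i=1,2,3$ and $\sigma(p(x_j))\ge c$, for all $j$. Then a subsequence converges in $X$.
\end{lemma}

\begin{proof}
It suffices to find a limit in $Y$: by continuity $\Theta\le-c$ at that point, so it lies in the component $X$. We may assume that $p(x_j)$ converges to a point $x_*=(z_*,w_*)\in D_\alpha\setminus\{0\}$.

Suppose that $z_*\ne0$. If $x_*\in Z_\alpha$, we are done. Otherwise $x_*\in K_{\alpha,e}$ for an edge $e$ joining $\alpha$ to some $\beta$. By \eqref{eq:wall}, $\theta_\alpha>0$ near $x_*$. So for large $j$ the point $x_j$ lies in $T_{\alpha,e}$, and $d_{\alpha,e}(x_j)\to\delta_e$. By \eqref{eq:thin}, $d_{\beta,e}(x_j)<\delta_e/2$ for large $j$. Now \eqref{eq:overlap} shows that $x_j$ converges in $T_{\beta,e}\subset Y$.

Suppose that $z_*=0$. Then $\theta_\alpha(x_j)=\Theta(x_j)<0$ for large $j$. If $w_*\notin A$, then $u_\alpha$ is bounded near $w_*$ and $\theta_\alpha(x_j)\to+\infty$, which is impossible. So $w_*=a_l$ for some $l\ge1$, and $x_j\in U_l$ for large $j$. By \eqref{eq:theta} the sequence $v_l(x_j)$ is bounded. Hence a subsequence converges to a point of $E_l$.
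\end{proof}

\noindent{\em Proof of Theorem \ref{th:main}\,{\rm(b)}.}
The function $\rho_0\circ p$ from \eqref{eq:rho0} is plurisubharmonic on $Y$, and strongly so off the hypersurfaces $E_l$. We first correct it along these.

Fix $\alpha$. Choose open balls $G_l\subset D_\alpha$ centered at $(0,a_l)$, $l\ge1$, of radii less than $|a_l|/2$, whose closures are disjoint from each other and from the sets $\ol B_e$ with $e$ an edge at $\alpha$. By \eqref{eq:theta} the set $E_l\cap\{\theta_\alpha\le0\}$ is compact. Let $0\le\kappa_l\le1$ be a smooth function equal to $1$ near this set, with compact support in $U_l\cap p^{-1}(G_l)$. The function $\kappa_l|v_l|^2$ is plurisubharmonic off $\supp d\kappa_l$. The compact set $\supp d\kappa_l\cap\{\theta_\alpha\le0\}$ lies in $\{z\ne0\}$, where $\rho_0\circ p$ is strongly plurisubharmonic. So for small $t_l>0$ we have $t_l\kappa_l|v_l|^2\le1$, and $\frac12\rho_0\circ p+t_l\kappa_l|v_l|^2$ is plurisubharmonic on $X$. Along $E_l\cap X$ its Levi form is at least $\frac12|dz|^2+t_l|dv_l|^2$, which is positive definite.

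Let $\tau$ be the sum of the functions $t_l\kappa_l|v_l|^2$ over all $l$ and $\alpha$. Their supports are disjoint and locally finite in $Y$. Hence $\tau$ is smooth, $0\le\tau\le1$, and $\rho_0\circ p+\tau$ is strongly plurisubharmonic on $X$, with Levi form at least $\frac12\cL_{\rho_0\circ p}$.

For $-1/2\le t<0$ put $\lambda(t)=4-\log(-t)>4$ and $h(t)=-1/\lambda(t)$. The function $h$ is bounded and increasing, and
\[
 h''(t)=\frac{1-2/\lambda(t)}{t^2\lambda(t)^2}\ge\frac12\bigl((\log\lambda)'(t)\bigr)^2 .
\]
Define
\[
 \rho=\rho_0\circ p+\tau+h(\Psi_1)+h(\Psi_2)+h(\Psi_3).
\]
This is a bounded smooth strongly plurisubharmonic function on $X$, and
\begin{equation}
\label{eq:metric}
 2\cL_\rho\ge\cL_{\rho_0\circ p}+\sum_{i=1}^3|\di\log\lambda(\Psi_i)|^2 .
\end{equation}

To prove completeness, let $\gamma\colon[0,1)\to X$ be a piecewise smooth path of finite length. We must show that its image is relatively compact in $X$.

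By \eqref{eq:metric} the functions $\log\lambda(\Psi_i)$ are bounded along $\gamma$. So $\Psi_i\le-c$ on $\gamma$ for some $c>0$. Near the center of the chart $\alpha$ we have $\rho_0=\psi_\alpha$. So by \eqref{eq:psi} and \eqref{eq:metric}, the function $\log\log s$ is bounded on the part of $\gamma$ in $Y_\alpha$, and this part stays away from the center. In view of Lemma \ref{lem:ends}, it remains to show that $\gamma$ meets only finitely many pieces $Y_\alpha$.

If not, then $\gamma$ meets infinitely many crosses. Their closures form a locally finite disjoint family. So $\gamma$ has infinitely many non-overlapping subpaths, each of which joins the closures of two different crosses $C_e$ and $C_{e'}$ and otherwise avoids all crosses. Such a subpath lies in a single piece $Y_\alpha$, and along it $\theta_\alpha=\Theta<0$ and $\rho_0=\psi_\alpha$. At its initial point $|z|<r$, and $|w-b_{\alpha,e}|<\delta_e/2$ by \eqref{eq:wall}. At its endpoint $w\in W_{\alpha,e'}$, so $|w-b_{\alpha,e}|>\delta_e$ by \eqref{eq:ball}. In between there is a point with $|w-b_{\alpha,e}|=\delta_e/2$. There $w\in F_{\alpha,e}$ and $z\neq0$, so $|z|>2r$ by \eqref{eq:wall}. Thus $|z|$ varies by more than $r$ along the subpath. By \eqref{eq:psi} and \eqref{eq:metric} its length is bounded below by a positive constant independent of $\alpha$ and $e$. This contradicts the finiteness of the length of $\gamma$.
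\qed

\smallskip
\noindent{\em Proof of Theorem \ref{th:main}\,{\rm(a)}.}
Write $E_{\alpha,l}$ for the hypersurface $E_l$ of the piece $Y_\alpha$, and set
\[
 X_k=X\cap\bigcup_{\alpha\le k}\Bigl(Y_\alpha\setminus\bigcup_{l>k}E_{\alpha,l}\Bigr).
\]
These open sets increase to $X$. We construct a continuous strongly plurisubharmonic exhaustion function on $X_k$.

For $\alpha\le k$ define, on $X_k\cap Y_\alpha$,
\[
 \xi_\alpha=\max\Bigl\{0,\ \sum_{l=1}^k\frac1{N_l}\log|w-a_l|-\log|z|-R\Bigr\}.
\]
As in \eqref{eq:theta}, this function is continuous and plurisubharmonic across $E_{\alpha,1},\dots,E_{\alpha,k}$. If the constant $R$ is large, it vanishes near the crosses at $\alpha$, so we may extend it by zero to $X_k$. It tends to $+\infty$ when $(z,w)$ tends to $(0,a_l)$ with $l=0$ or $l>k$.

Let $e$ be one of the finitely many edges joining some $\alpha\le k$ to some $\beta>k$. Then $X_k\cap C_e=X\cap T_{\alpha,e}$. On this set define
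\[
 \zeta_e=\max\bigl\{0,\ -\log\bigl(4(1-d_{\alpha,e}/\delta_e)\bigr)\bigr\}.
\]
This function is continuous and plurisubharmonic, and it tends to $+\infty$ as $d_{\alpha,e}\to\delta_e$. By \eqref{eq:overlap} and \eqref{eq:thin} we have $d_{\alpha,e}<\delta_e/2$ on $(X\cap T_{\alpha,e})\setminus B_e'$. So $\zeta_e$ vanishes there, and it extends by zero to $X_k$.

The function
\[
 \rho-\sum_{i=1}^3\log(-\Psi_i)+\sum_{\alpha\le k}\xi_\alpha+\sum_e\zeta_e
\]
is continuous and strongly plurisubharmonic on $X_k$, and each of its summands is bounded below. Take a sequence in one of its sublevel sets. We may assume that it lies in a single $Y_\alpha$. The bounds on $-\log(-\Psi_i)$ and $\xi_\alpha$ allow us to apply Lemma \ref{lem:ends}, so a subsequence converges to a point $x\in X$. The bounds on the $\zeta_e$ show that $x\in Y_{\alpha'}$ for some $\alpha'\le k$. The bounds on the $\xi_{\alpha'}$ show that $x\notin E_{\alpha',l}$ for $l>k$. Hence $x\in X_k$, and our function is an exhaustion.

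By Narasimhan's form of Grauert's theorem \cite{Nar}, a manifold with a continuous strongly plurisubharmonic exhaustion is Stein. So $X_k$ is Stein. The components of the $X_k$ that contain the shell $S_1$ are Stein domains, and they increase to the connected manifold $X$. This completes the proof of Theorem \ref{th:main}.
\qed

\medskip\noindent
{\bf A final remark.}
Two natural cases of the question are not settled by this construction. The first is that of a locally Stein domain in a projective manifold; our $X$ involves infinitely many modifications and is not presented in this form. The second is that of a surface exhausted by biholomorphic images of the ball or of $\C^2$. Here our method meets a topological obstruction. For $n=2$, truncate two discs $\Delta_l$ and $\Delta_m$ of the same piece at $|z|=3/4$, and join their boundaries by a cylinder in the shell. The result is a sphere of self-intersection $-(N_l+N_m)$, so no neighborhood of it embeds in $\C^2$. Must a long $\C^2$ with a strongly plurisubharmonic function have nonconstant holomorphic functions?

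\end{document}
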